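\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{{\mathcal E}_{\varepsilon}}

\begin{document}

\title[Gross-Pitaevskii equation]{\bf A short proof of unconditional global well-posedness for the 3D Gross-Pitaevskii equation below the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pecher's theorem that the Gross-Pitaevskii equation on $\R^3$ has a global solution, unique in $C^0([0,T],1+H^s)$, for all data in $1+H^s$ with $s>5/6$. The proof also covers $s=5/6$. The I-operator is replaced by an ordinary mollifier, used on all small scales at once. The almost conservation law then follows from Taylor's formula, H\"older's inequality and the same linear estimate which gives uniqueness. No bilinear estimates and no case distinctions between frequencies are needed.
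\end{abstract}
\maketitle
\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\hspace{-1.8em}{\it 2020 Mathematics Subject Classification:} 35Q55, 35A01, 35B60}

\section{Introduction and main results}
We study the Gross-Pitaevskii equation
\begin{equation}
\label{GP}
i\frac{\partial v}{\partial t} - \Delta v = v(1-|v|^2) \, , \qquad v(0) = v_0 \, ,
\end{equation}
for functions $v:\R^{1+3}\to{\mathbb C}$ with limit $1$ at spatial infinity. It is a model for superfluids and Bose-Einstein condensates \cite{Gr}, \cite{P}. The condition at infinity is imposed by writing $v=1+u$ with $u(t)\in H^s=H^s(\R^3)$. Setting
$$ \rho(u) := |1+u|^2-1 \, , \qquad F(u) := (1+u)\rho(u) \, , $$
one arrives at
\begin{equation}
\label{eq}
i\frac{\partial u}{\partial t} - \Delta u + F(u) = 0 \, , \qquad u(0)=u_0 \, .
\end{equation}
Regular solutions conserve the energy
$$ E(u) = \|\nabla u\|_{L^2}^2 + \frac{1}{2}\|\rho(u)\|_{L^2}^2 \, , $$
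but in general not the $L^2$-norm.

Global well-posedness is due to Bethuel and Saut \cite{BS} for $u_0\in H^1$ and to G\'erard \cite{Ge} for all data of finite energy. Pecher \cite{Pe} extended it to $u_0\in H^s$, $s>5/6$, by the I-method of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. His proof, the only one we know of, requires a second local theory for $\nabla Iu$ in Bourgain spaces, the bilinear Strichartz estimate, and eight multilinear estimates, each divided into cases according to the sizes of the frequencies. For the defocusing cubic equation with zero boundary condition Su and Zhao \cite{SZ} have recently reached $s>1/2$. They use scaling, conservation of mass and the interaction Morawetz estimate, and their theorem does not cover (\ref{eq}).

Our purpose is a short proof of the two main theorems of \cite{Pe}. It includes the endpoint $s=5/6$ without additional work. The spaces $X^{s,b}$ are recalled below.

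\begin{theorem}
\label{T1}
Suppose $s\ge 5/6$ and $1/2<b<3/4$. For every $u_0\in H^s$ and every $T>0$ there is exactly one solution of (\ref{eq}) in $X^{s,b}[0,T]$, and it is continuous with values in $H^s$.
\end{theorem}

\begin{theorem}
\label{T2}
Suppose $s\ge 5/6$. For every $u_0\in H^s$ and every $T>0$ there is exactly one solution of (\ref{eq}) in $C^0([0,T],H^s)$. In other words, for $v_0\in 1+H^s$ there is exactly one solution of (\ref{GP}) in $C^0([0,T],1+H^s)$.
\end{theorem}

Solutions are understood in the sense of distributions. Since $H^{5/6}\subset L^2\cap L^4$, a solution $u\in C^0([0,T],H^{5/6})$ has $F(u)\in C^0([0,T],L^2+L^{4/3})$. Hence it belongs to $C^1([0,T],H^{-2})$ and satisfies Duhamel's formula.

From \cite{CKSTT} we keep the principle that the energy of a smoothed solution is almost conserved. We smooth with a Friedrichs mollifier $J_r$ and bound the energies $E(J_ru)$ for all small $r$ simultaneously. The time derivative of $E(J_ru)$ involves the commutator $J_rF(u)-F(J_ru)$, which vanishes to second order in the differences between translates of $u$. The energies control these differences in $L^{\infty}_tL^2_x$. Translates of a solution are again solutions, so the estimate which proves uniqueness controls the differences in $L^2_tL^6_x$ as well. This closes the argument.

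The treatment of the commutator comes from the work of Constantin, E and Titi \cite{CET} on Onsager's conjecture; see \cite{BGSTW} for general nonlinearities. The closest use of it for Schr\"odinger equations is by Ma, Miao, Song and Zheng \cite{MMSZ}, who treat pure powers with zero boundary condition. They construct an I-operator as a convex combination of heat operators on dyadic scales and apply to each of these the Taylor expansion used in (\ref{R}) below. We take the supremum of the energies instead of combining the operators. As a result we need neither derivatives of the commutator nor space-time bounds for $\nabla Iu$. The energy of a low frequency projection, with an identity of the form (\ref{dE}), also appears in Wang's work \cite{W} on the two-dimensional cubic equation, where it is combined with bilinear virial estimates.

We start with the estimate for differences, a quantitative form of Kato's uniqueness argument \cite{K}. The size of a solution is measured by means of
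$$ V(a) := \big(\max(|1+a|-1,0)\big)^2 \, , \qquad a\in{\mathbb C} \, . $$
We have $|a|\le 2+\sqrt{V(a)}$ and $V(a)\le|\rho(a)|$, and $\sqrt{V}$ is $1$-Lipschitz. Therefore
\begin{equation}
\label{V}
|a|^2 \lesssim 1+V(a) \, , \qquad V(a) \le 2|\rho(a')|+2|a-a'|^2 \qquad (a,a'\in{\mathbb C}) \, .
\end{equation}

\begin{prop}
\label{Diff}
Let $u,\tilde{u}\in C^0([0,T],H^{5/6})$ solve the differential equation in (\ref{eq}), and let $A\ge 1$ be an upper bound for $\|V(u(t))\|_{L^2}$ and $\|V(\tilde{u}(t))\|_{L^2}$ on $[0,T]$. Then $z=u-\tilde{u}$ satisfies on $[0,T]$, with absolute constants,
\begin{align}
\label{D1}
\|z\|_{L^{\infty}_tL^2_x} & \lesssim e^{cTA^4}\|z(0)\|_{L^2} \, , \\
\label{D2}
\|z\|_{L^2_tL^6_x}^2 & \lesssim (1+T)A^4\|z\|_{L^{\infty}_tL^2_x}^2 \, .
\end{align}
In particular (\ref{eq}) has at most one solution in $C^0([0,T],H^{5/6})$.
\end{prop}
\begin{proof}
By (\ref{V}),
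$$ |F(u)-F(\tilde{u})| \lesssim (1+|u|^2+|\tilde{u}|^2)|z| \lesssim |z| + (V(u)+V(\tilde{u}))|z| \, . $$
We split $F(u)-F(\tilde{u})$ accordingly and place the two parts in $L^1_tL^2_x$ and $L^2_tL^{6/5}_x$. On $I=[t_0,t_1]\subset[0,T]$ the Strichartz estimate (\ref{Str}) below and H\"older's inequality give
$$ \|z\|_{L^{\infty}_tL^2_x}+\|z\|_{L^4_tL^3_x}+\|z\|_{L^2_tL^6_x} \lesssim \|z(t_0)\|_{L^2} + |I|\,\|z\|_{L^{\infty}_tL^2_x} + A|I|^{\frac14}\|z\|_{L^4_tL^3_x} \, . $$
The right hand side is finite, because $H^{5/6}\subset L^3$. If $A^4|I|$ is below a small absolute constant, its last two terms can be absorbed, and the left hand side is $\lesssim\|z(t_0)\|_{L^2}$. Divide $[0,T]$ into $O(1+TA^4)$ such intervals. Iteration gives (\ref{D1}), and summing the squares gives (\ref{D2}). Uniqueness follows from (\ref{D1}), since $\|V(u)\|_{L^2}\le\|u\|_{L^4}^2$ shows that a bound $A$ always exists.
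\end{proof}

We now fix the notation and list the standard results on which the paper relies. Translations are denoted by $\tau_hf(x)=f(x-h)$. We fix an even function $\varphi\in C^{\infty}_0(\R^3)$, supported in the unit ball, with $\varphi\ge0$ and $\int\varphi\,dy=1$, and put
$$ \varphi_r(y) := r^{-3}\varphi(y/r) \, , \qquad J_rf := \int\varphi_r(y)\,\tau_yf\,dy \, . $$
Thus $J_r$ is a contraction on every $L^p$, and it is the Fourier multiplier with symbol $\widehat{\varphi}(r\xi)$, where $\widehat{\varphi}(\xi)=\int\varphi(y)\cos(y\cdot\xi)\,dy$. Implicit constants depend only on $\varphi$ and on the exponents of the spaces involved.

The Bourgain space $X^{s,b}[0,T]$ of the equation $iu_t-\Delta u=0$ consists of the restrictions to $[0,T]$ of those $u$ for which $t\mapsto e^{it\Delta}u(t)$ lies in $H^b(\R,H^s)$. For $b>1/2$ it is contained in $C^0([0,T],H^s)$. We need it only because it occurs in the statement of Theorem \ref{T1}.

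If $z\in C^0([t_0,t_1],L^2)$ solves $iz_t-\Delta z=g_1+g_2$, then the Strichartz estimates \cite{KT} state that
\begin{equation}
\label{Str}
\|z\|_{L^p_tL^q_x} \lesssim \|z(t_0)\|_{L^2}+\|g_1\|_{L^1_tL^2_x}+\|g_2\|_{L^2_tL^{6/5}_x}
\end{equation}
for $2\le p\le\infty$ and $\frac2p+\frac3q=\frac32$, uniformly in the interval. For $s>0$ one has the product estimate (\cite{T}, Appendix A)
\begin{equation}
\label{Prod}
\|fg\|_{H^s} \lesssim \|f\|_{H^s}\|g\|_{L^{\infty}}+\|f\|_{L^{\infty}}\|g\|_{H^s} \, ,
\end{equation}
and Plancherel's theorem gives
\begin{equation}
\label{Gag}
\|f\|_{H^{5/6}}^2 \sim \|f\|_{L^2}^2+\int_{\R^3}\|\tau_hf-f\|_{L^2}^2\,|h|^{-3-\frac53}\,dh \, .
\end{equation}
Finally we use the Sobolev embeddings $\dot{H}^{3/4}\subset L^4$, $\dot{H}^1\subset L^6$ and the inequalities
\begin{equation}
\label{Sob}
\|f\|_{L^{\infty}} \lesssim \|(1-\Delta)^{\frac5{12}}f\|_{L^4} \, , \qquad \|f\|_{L^{\infty}}^2 \lesssim \|\nabla f\|_{L^2}\|\Delta f\|_{L^2} \, ,
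\end{equation}
the second one for $f\in H^2$.

Section 2 constructs local solutions. Section 3 reduces both theorems to an a-priori bound for $\|V(u(t))\|_{L^2}$, and Section 4 proves this bound.

\section{Local well-posedness}
Since $5/6>3/4$, Strichartz' estimate controls the $L^{\infty}_x$-norm, and a simple iteration of the kind used in \cite{BGT} is sufficient.

\begin{theorem}
\label{LWP}
For $s\ge5/6$ and $M>0$ there is $\delta=\delta(s,M)>0$ with the following property. If $u_0\in H^s$ and $\|u_0\|_{H^{5/6}}\le M$, then (\ref{eq}) has a solution $u\in C^0([0,\delta],H^s)$ with $F(u)\in L^{4/3}([0,\delta],H^s)$.
\end{theorem}
\begin{proof}
Let $\delta\le1$ and $Y:=C^0([0,\delta],H^{5/6})\cap L^{8/3}_tL^{\infty}_x$. We look for a fixed point of
$$ \Phi(u)(t) := e^{-it\Delta}u_0+i\int_0^te^{-i(t-t')\Delta}F(u(t'))\,dt' \, . $$
By (\ref{Str}) with $(p,q)=(\infty,2)$ and $(\frac83,4)$, and by (\ref{Sob}), the solution of $iz_t-\Delta z=g$ obeys
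$$ \|z\|_Y \le c_0\big(\|z(0)\|_{H^{5/6}}+\|g\|_{L^1_tH^{5/6}_x}\big) \, . $$
The set
$$ B := \big\{u\in Y:\ \|u\|_Y\le2c_0M \, ,\ \sup_t\|u(t)\|_{H^s}\le2\|u_0\|_{H^s}\big\} $$
is closed in $Y$ by Fatou's lemma. The function $F$ is a cubic polynomial in $u,\bar{u}$ with $F(0)=0$. In each product we use (\ref{Prod}) to place one factor in the Sobolev space and the others, at most two, in $L^{8/3}_tL^{\infty}_x$. For $u,\tilde{u}\in B$ this gives
\begin{align*}
\|F(u)\|_{L^{4/3}_tH^s_x} & \lesssim (1+M)^2\|u_0\|_{H^s} \, , \\
\|F(u)-F(\tilde{u})\|_{L^{4/3}_tH^{5/6}_x} & \lesssim (1+M)^2\|u-\tilde{u}\|_Y \, ,
\end{align*}
where $\tilde{u}=0$ is allowed. Passing from $L^{4/3}_t$ to $L^1_t$ gains a factor $\delta^{1/4}$. Hence $\Phi$ is a contraction of $B$ into itself if $\delta^{1/4}(1+M)^2$ is small in terms of $s$. The fixed point satisfies $F(u)\in L^{4/3}_tH^s_x$, so that $u=\Phi(u)$ is continuous with values in $H^s$.
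\end{proof}

\noindent{\bf Remark:} The same contraction with $H^s$ in place of $H^{5/6}$ shows, as usual, that the solution depends locally Lipschitz continuously on $u_0\in H^s$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}
In Section 4 we show that every solution $u\in C^0([0,T^*),H^{5/6})$ with $T^*<\infty$ satisfies
\begin{equation}
\label{apriori}
\sup_{0\le t<T^*}\|V(u(t))\|_{L^2}<\infty \, .
\end{equation}
Here we deduce the theorems from this bound.

\begin{proof}[Proof of Theorem \ref{T2}]
Uniqueness is part of Proposition \ref{Diff}. Together with Theorem \ref{LWP} it yields a maximal solution $u\in C^0([0,T^*),H^s)$. Suppose $T^*<\infty$. By (\ref{apriori}) we may apply (\ref{D1}) with $\tilde{u}=0$ and with $\tilde{u}=\tau_hu$, which gives
$$ \|u(t)\|_{L^2}\le C\|u_0\|_{L^2} \, , \qquad \|\tau_hu(t)-u(t)\|_{L^2}\le C\|\tau_hu_0-u_0\|_{L^2} $$
with $C$ independent of $h\in\R^3$ and $t<T^*$. By (\ref{Gag}), $\|u(t)\|_{H^{5/6}}$ is bounded on $[0,T^*)$. Theorem \ref{LWP}, applied at a time close to $T^*$, now continues $u$ beyond $T^*$ as an $H^s$-solution. This contradiction shows $T^*=\infty$.
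\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
As $X^{s,b}[0,T]\subset C^0([0,T],H^s)$, it remains to check that the solution $u$ of Theorem \ref{T2} lies in $X^{s,b}[0,T]$. Finitely many of the intervals of Theorem \ref{LWP} cover $[0,T]$, so $F(u)\in L^{4/3}([0,T],H^s)$. The function $f(t):=e^{it\Delta}u(t)$ has the derivative $ie^{it\Delta}F(u(t))$. Extend $f$ continuously by constants outside $[0,T]$ and multiply it by a smooth cutoff equal to $1$ on $[0,T]$. Then $f,f'\in L^{4/3}(\R,H^s)$. By the Hausdorff-Young inequality for Hilbert space valued functions, the Fourier transform in time satisfies $(1+|\sigma|)\widehat{f}(\sigma)\in L^4(\R,H^s)$. Since $(1+|\sigma|)^{b-1}\in L^4(\R)$ for $b<3/4$, H\"older's inequality gives $f\in H^b(\R,H^s)$.
\end{proof}

\section{Estimates for the mollified energies}
For $f\in H^{5/6}$ and $0<\eps\le1$ we define
$$ \EE(f) := \sup_{0<r\le\eps} r^{\frac16}E(J_rf)^{\frac12} \, . $$
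The following properties of this quantity do not involve the equation.

\begin{lemma}
\label{L}
{\rm a.} $\EE$ is finite and continuous on $H^{5/6}$, and $\EE(f)\to0$ as $\eps\to0$ for every $f\in H^{5/6}$.\\
{\rm b.} If $\EE(f)\le K\le1$, then for $0<r\le\eps$ and $|h|\le2r$
$$ \|\tau_hf-f\|_{L^2}\lesssim Kr^{\frac56} \, , \qquad \|V(f)\|_{L^2}\lesssim Kr^{-\frac16} \, . $$
\end{lemma}
\begin{proof}
a. Note that $E(f)^{1/2}$ is the $L^2$-norm of the vector $(\nabla f,\rho(f)/\sqrt2)$, and that
$$ r^{\frac16}|\xi|\,|\widehat{\varphi}(r\xi)|\lesssim|\xi|^{\frac56} \, , \qquad |\rho(a)-\rho(a')|\le(2+|a|+|a'|)|a-a'| \, . $$
The triangle inequality and $H^{5/6}\subset L^2\cap L^4$ therefore give, uniformly in $r\le1$,
$$ r^{\frac16}\big|E(J_rf)^{\frac12}-E(J_rg)^{\frac12}\big| \lesssim (1+\|f\|_{H^{5/6}}+\|g\|_{H^{5/6}})\|f-g\|_{H^{5/6}} \, . $$
So $\EE$ is finite (take $g=0$) and Lipschitz on bounded sets, uniformly in $\eps$. For $f\in H^1$ the energies $E(J_rf)$ are bounded, hence $\EE(f)\to0$. By density this extends to $f\in H^{5/6}$.

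b. Let $\alpha\in\{0,\frac34\}$. Since $\widehat{\varphi}\ge\cos1>0$ on the unit ball, we have
$$ |\xi|^{2\alpha}|e^{-ih\cdot\xi}-1|^2 \lesssim |\xi|^2\min(r,|\xi|^{-1})^{2-2\alpha} \lesssim \int_0^r|\xi|^2\,\widehat{\varphi}(\lambda\xi)^2\,\lambda^{1-2\alpha}\,d\lambda \, . $$
By Plancherel's theorem and $\|\nabla J_{\lambda}f\|_{L^2}^2\le K^2\lambda^{-1/3}$ it follows that
$$ \|\tau_hf-f\|_{\dot{H}^{\alpha}}^2 \lesssim \int_0^r\|\nabla J_{\lambda}f\|_{L^2}^2\,\lambda^{1-2\alpha}\,d\lambda \lesssim K^2r^{\frac53-2\alpha} \, . $$
For $\alpha=0$ this is the first claim. For $\alpha=\frac34$ we use $\dot{H}^{3/4}\subset L^4$ and average against $\varphi_r(h)\,dh$ to get $\|J_rf-f\|_{L^4}^2\lesssim K^2r^{1/6}$. Now (\ref{V}) implies
\[ \|V(f)\|_{L^2} \le 2\|\rho(J_rf)\|_{L^2}+2\|J_rf-f\|_{L^4}^2 \lesssim Kr^{-\frac16}+K^2r^{\frac16} \lesssim Kr^{-\frac16} \, . \qedhere \]
\end{proof}

We come to the almost conservation law.

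\begin{prop}
\label{AC}
Let $u\in C^0([0,T],H^{5/6})$ solve (\ref{eq}). Assume that $\EE(u(t))\le K$ on $[0,T]$, where $\eps^{1/6}\le K\le1$. Then
$$ \EE(u(T))^2 \le \EE(u_0)^2+c_1(1+T)K^8 \, , $$
where $c_1$ depends only on $\varphi$.
\end{prop}
\begin{proof}
Fix $0<r\le\eps$ and put
$$ A:=Kr^{-\frac16} \, , \quad w:=J_ru \, , \quad G:=-\Delta w+F(w) \, , \quad R:=J_rF(u)-F(w) \, . $$
Then $1\le A\le r^{-1/6}$ and $E(w)\le A^2$. The function $w$ lies in $C^1([0,T],H^m)$ for every $m$ and solves $w_t=i(G+R)$. Consequently
\begin{equation}
\label{dE}
\frac{d}{dt}E(w) = 2\,{\rm Re}\int\overline{G}\,w_t\,dx = -2\,{\rm Im}\int\overline{G}\,R\,dx \, .
\end{equation}

\noindent{\bf 1.} We first bound $G$ at a fixed time. The derivatives of $\varphi_r$ have mean zero, so that $\nabla^kw=\int\nabla^k\varphi_r(y)(\tau_yu-u)\,dy$ for $k=1,2,3$. Lemma \ref{L}b gives $\|\nabla^kw\|_{L^2}\lesssim r^{1-k}A$. By $\dot{H}^1\subset L^6$ and (\ref{Sob}) we obtain
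$$ \|w\|_{L^6}\lesssim A \, , \qquad \|\Delta w\|_{L^6}\lesssim r^{-2}A \, , \qquad \|w\|_{L^{\infty}}\lesssim r^{-\frac12}A\le r^{-1} \, . $$
The last bound implies $|F(w)|\lesssim r^{-1}|\rho(w)|\lesssim r^{-2}|w|$. As $\|\rho(w)\|_{L^2}\lesssim A$, we conclude that
\begin{equation}
\label{G}
\|G\|_{L^2}\lesssim r^{-1}A \, , \qquad \|G\|_{L^6}\lesssim r^{-2}A \, .
\end{equation}

\noindent{\bf 2.} Next we express $R$ through the differences $d_y:=\tau_yu-w$, $|y|\le r$. Regarding $F$ as a cubic polynomial map of $\R^2$, we have by Taylor's formula
$$ F(\tau_yu)-F(w) = DF(w)\,d_y+O\big((1+|w|+|d_y|)|d_y|^2\big) \, . $$
We integrate against $\varphi_r(y)\,dy$. The linear term drops out, because $\int\varphi_r(y)\,d_y\,dy=0$. What remains is the pointwise bound
\begin{equation}
\label{R}
|R| \lesssim \int\varphi_r(y)\,(1+|w|+|d_y|)\,|d_y|^2\,dy \, .
\end{equation}

\noindent{\bf 3.} For $|y|,|y'|\le r$ the function $\tau_yu-\tau_{y'}u$ is a difference of two solutions. By Lemma \ref{L}b its $L^{\infty}_tL^2_x$-norm is $\lesssim rA$, and $\|V(u(t))\|_{L^2}\lesssim A$ on $[0,T]$. Thus (\ref{D2}) applies with a constant multiple of $A$. Since $d_y=\int\varphi_r(y')(\tau_yu-\tau_{y'}u)\,dy'$, Minkowski's inequality yields
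\begin{equation}
\label{d}
\|d_y\|_{L^{\infty}_tL^2_x}\lesssim rA \, , \qquad \|d_y\|_{L^2_tL^6_x}^2\lesssim(1+T)r^2A^6 \, .
\end{equation}

\noindent{\bf 4.} By H\"older's inequality, step 1 and the first bound in (\ref{d}) we have at each time
\begin{align*}
\int|G|\,(1+|w|&+|d_y|)\,|d_y|^2\,dx \\
& \le \|G\|_{L^2}\|d_y\|_{L^4}^2+\big(\|G\|_{L^2}\|w\|_{L^6}+\|G\|_{L^6}\|d_y\|_{L^2}\big)\|d_y\|_{L^6}^2 \\
& \lesssim r^{-1}A^2\big(\|d_y\|_{L^2}^2+\|d_y\|_{L^6}^2\big) \, .
\end{align*}
We integrate this against $\varphi_r(y)\,dy\,dt$. In view of (\ref{dE}), (\ref{R}) and (\ref{d}) the result is
$$ |E(J_ru(T))-E(J_ru_0)| \lesssim (1+T)\,rA^8 = (1+T)K^8r^{-\frac13} \, . $$
Multiplying by $r^{1/3}$ and taking the supremum over $r\le\eps$ proves the claim.
\end{proof}

\begin{proof}[Proof of (\ref{apriori})]
Choose $K\in(0,1]$ with $c_1(1+T^*)K^6\le\frac14$. By Lemma \ref{L}a there is $0<\eps\le K^6$ with $\EE(u_0)\le K/2$, and $\EE(u(t))$ is continuous in $t$. If it reached the value $K$ at a first time $T<T^*$, Proposition \ref{AC} would give
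$$ K^2 = \EE(u(T))^2 \le \frac{K^2}{4}+\frac{K^2}{4} \, , $$
which is impossible. Hence $\EE(u(t))<K$ on $[0,T^*)$, and Lemma \ref{L}b with $r=\eps$ shows $\|V(u(t))\|_{L^2}\lesssim K\eps^{-1/6}$ there. This is (\ref{apriori}), and Theorems \ref{T1} and \ref{T2} are proved.
\end{proof}

\end{document}
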